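\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{t1}{Theorem 1}
\newtheorem*{t2}{Theorem 2}
\newtheorem*{t3}{Theorem 3}
\newtheorem*{t4}{Theorem 4}

\begin{document}
\title{On a Theorem of Kac, Gilbert, and Simon}
\author{Claude}
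\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove selfadjointness from Simon's theorem that a rank one coupling of two
cyclic operators has simple singular spectrum. The sets on which the spectrum
has to be simple turn out to be exactly those of zero analytic capacity. For
normal summands we determine where multiplicity two occurs, and we give
criteria for the coupled operator to be cyclic or to have an abelian commutant.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A Schr\"odinger operator on the line with a real potential may have double
absolutely continuous spectrum, but its singular spectrum is always simple.
This was discovered by Kac \cite{Kac} and proved again by Gilbert \cite{Gil}
by means of subordinacy. Simon \cite{Sim} traced it to the Aronszajn--Donoghue
theorem \cite{Aro,Don} and gave it an abstract form. Let
$\calH=\calK_1\oplus\calK_2$, let $A_j$ be a bounded operator on $\calK_j$, let
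$\varphi=\varphi_1\oplus\varphi_2$ and $\psi=\psi_1\oplus\psi_2$, and put
\begin{equation}\label{1.1}
B=A_1\oplus A_2,\qquad C=B+\lambda(\psi,\dott)\varphi,\qquad
\lambda\in\bbC\setminus\{0\}.
\end{equation}

\begin{t1}[Simon \cite{Sim}]
If $A_j$ is selfadjoint with cyclic vector $\varphi_j$, $\psi=\varphi$, and
$\lambda$ is real, then the singular spectrum of $C$ is simple.
\end{t1}

Simon also treated unitary operators. Later work allows more summands and
couplings of higher rank: see Simonov--Woracek \cite{SW1,SW2}, Malamud
\cite{Mal}, Liaw--Treil \cite{LT2}, Levi--Malinovitch \cite{LM}, and, for
infinite rank, Liaw--Saksman--Treil \cite{LST}. All these papers concern
selfadjoint operators. Our aim is to do without that hypothesis. The spectrum
then lies anywhere in the plane, and the first problem is to find what
``singular'' should mean. The answer is neither zero length nor zero area.

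The analytic capacity $\gamma(L)$ of a compact set $L\subset\bbC$ is the
supremum of $\abs{f'(\infty)}$ over functions analytic off $L$ with
$\abs f\le1$. For a Borel set one takes the supremum over compact subsets. We
call a Borel set $E$ \emph{null} if $\gamma(E)=0$. All measures will be finite
and compactly supported, and positive unless called complex. A measure is
\emph{singular} if it is carried by a null set, and \emph{regular} if it
vanishes on all null sets. On a line or a circle, the null sets are those of
zero length, so there these words mean singular and absolutely continuous in
the usual sense.

Let $M$ denote multiplication by $z$ on any of the spaces $L^2(\nu;\bbC^k)$.
For an operator $T$ on $\calH$ and a measure $\nu\ne0$, let $m(T,\nu)$ be the
supremum of those $k\ge0$ for which there is a bounded injective
$X\colon L^2(\nu;\bbC^k)\to\calH$ with $TX=XM$. Let $m^*(T,\nu)$ be the
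supremum of those $k$ for which there is a bounded
$Y\colon\calH\to L^2(\nu;\bbC^k)$ with dense range and $YT=MY$. These numbers
are similarity invariants of $T$ and depend only on the measure class of $\nu$.
For $\nu=\delta_z$ they are $\dim\ker(T-z)$ and $\dim\ker(T^*-\bar z)$. For
normal $T$, the Fuglede--Putnam theorem shows that both count the copies of
$M\restriction L^2(\nu)$ that can be split off $T$ as direct summands, so they
give the usual spectral multiplicity. Our main result assumes only cyclicity.

\begin{t2}
Suppose that $\varphi_j$ is cyclic for $A_j$ and $\psi_j$ is cyclic for
$A_j^*$, $j=1,2$.
\begin{enumerate}
\item[(a)] For every singular $\nu\neq0$,
\begin{equation}\label{1.2}
m(C,\nu)+m^*(C,\nu)\le2 .
\end{equation}
In particular, if $C$ is similar to a normal operator, that operator has simple
spectrum on every set of zero analytic capacity.
\item[(b)] No other set has this property. If $E$ is Borel and $\gamma(E)>0$,
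there is such a $C$, with $A_1=A_2$ normal, which is similar to a normal
operator of uniform multiplicity two whose spectrum lies in $E$.
\end{enumerate}
\end{t2}

For normal summands, multiplicity two can be located exactly, whatever the
coupling. A vector is $*$-cyclic if it lies in no proper reducing subspace.

\begin{t3}
Let $A_j$ be normal, let $\varphi_j$ and $\psi_j$ be $*$-cyclic for $A_j$, and
let $\mu_j$ be the spectral measure of $\varphi_j$. If $\nu\ne0$ is regular and
absolutely continuous with respect to both $\mu_1$ and $\mu_2$, then
$m(C,\nu)=m^*(C,\nu)=2$. For every other $\nu\ne0$, both numbers are at most
one.
\end{t3}

An operator far from normal may have few intertwiners, so one also wants
simplicity in a global sense. Write $\mu_1\wedge\mu_2$ for the largest measure
below both $\mu_1$ and $\mu_2$.

\begin{t4}
Under the hypotheses of Theorem~3, consider the statements
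\begin{enumerate}
\item[(i)] $\mu_1\wedge\mu_2$ is singular;
\item[(ii)] the commutant of $C$ is abelian;
\item[(iii)] $C$ has a cyclic vector.
\end{enumerate}
\textup{(a)} For all $\lambda$ outside a countable set, \textup{(i)} and
\textup{(ii)} are equivalent. If $\mu_1$ and $\mu_2$ are both singular,
\textup{(ii)} holds for every $\lambda\neq0$.

\noindent\textup{(b)} If $A_1$ and $A_2$ are selfadjoint, all three statements
are equivalent for every $\lambda\ne0$. The same is true if $\psi=\varphi$ and
$\sigma(B)$ has zero area and connected complement.
\end{t4}

{\it Remarks.} 1. Theorem~1 is a special case of Theorem~2(a). Theorem~3
contains both it and its unitary version.

2. The two terms in \eqref{1.2} can equal $2$ and $0$; see Section~\ref{s6}.

3. The exceptional set in Theorem~4(a) can be nonempty, and (i) does not
always imply (iii); see the end of Section~\ref{s5}. We do not know whether (i)
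implies (iii) for arbitrary normal summands and generic $\lambda$.

4. Foias, Jung, Ko, and Pearcy \cite{FJKP} proved that commutants are abelian
for a class of rank one perturbations of diagonal operators with simple
eigenvalues. Theorem~4(a) allows continuous spectrum and multiplicity two.

\medskip
The deep ingredient in our proofs is Tolsa's theorem on analytic capacity.
Section~\ref{s2} draws from it some facts about commutators. Theorems~2, 3,
and~4 are proved in Sections~\ref{s3}, \ref{s4}, and~\ref{s5}. Sections~\ref{s6}
and~\ref{s7} treat Jacobi matrices and Schr\"odinger operators with complex
coefficients.

\section{Cauchy Transforms and Commutators}\label{s2}

Hilbert spaces are separable. The inner product $(\dott,\dott)$ of a Hilbert
space and the inner product $\ip{\dott}{\dott}$ of $\bbC^k$ are linear in the
second variable, and $a\cdot b=\sum a_ib_i$. For a complex measure $\tau$, set
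\[
F^\eps_\tau(z)=\int_{\abs{w-z}>\eps}\frac{d\tau(w)}{w-z},\qquad
F_\tau=\lim_{\eps\downarrow0}F_\tau^\eps,\qquad
F^\#_\tau=\sup_{\eps>0}\abs{F^\eps_\tau}.
\]
The untruncated integral converges absolutely area-a.e., and $F_\tau$ vanishes
area-a.e.\ only if $\tau=0$. Let $\calW$ be the set of measures $\rho$ such that
\begin{equation}\label{2.1}
\rho(\{F_\tau^\#>t\})\le\norm\tau/t
\quad\text{for all complex measures $\tau$ and all $t>0$.}
\end{equation}

\begin{theorem}[Tolsa]\label{T2.1}
\textup{(a)} There is an absolute constant $c$ such that, for all compact $L$,
\[
c^{-1}\gamma(L)\le\sup_{\rho\in\calW}\rho(L)\le c\,\gamma(L).
\]
\textup{(b)} For each complex measure $\tau$, the limit $F_\tau(z)$ exists
outside a null set.
\end{theorem}

Part (a) combines the comparability of $\gamma$ and $\gamma_+$ \cite{Tol2} with
the description of $\gamma_+$ by weak type estimates, which uses
\cite{NTV,Tol1}. Part (b) uses, in addition, the existence of principal values
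\cite{Tol1}. See \cite[Chapters 2, 4, 6, 8]{TolB}.

The class $\calW$ is closed under restriction and under averaging of
translates. By (a), a Borel set is null if and only if every $\rho\in\calW$
vanishes on it. So the members of $\calW$ are regular, countable unions of null
sets are null, and each measure splits into a singular and a regular part
living on complementary sets.

On the line, the first lemma follows from Poltoratski's theorem \cite{Pol}. In
the plane we compare level sets. Tolsa's estimates have been used in a related
way in the theory of subnormal operators; see \cite{Yang} and its references.

\begin{lemma}\label{L2.2}
Let $a,b\in L^1(\mu;\bbC^r)$, and suppose that for some complex measure $\tau$,
\begin{equation}\label{2.2}
F_{a\mu}\cdot F_{b\mu}=F_\tau\quad\text{area-a.e.}
\end{equation}
Then $a\cdot b=0$ $\mu$-a.e.\ on every null set $E$.
\end{lemma}

\begin{proof}
If not, there are $a_0,b_0\in\bbC^r$ with $a_0\cdot b_0\ne0$ such that
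\[
E_\delta=\{z\in E\mid\abs{a(z)-a_0}<\delta,\ \abs{b(z)-b_0}<\delta\}
\]
has positive $\mu$-measure for all $\delta>0$. Fix $\eps>0$ and put
$\delta=\eps/(16rc)$. Choose a compact $K\subset E_\delta$ with
$s=\mu(K)>0$, and an open $U\supset K$ with
$\int_{U\setminus K}(\abs a+\abs b)\,d\mu<\delta s$. With
$\kappa=\mu\restriction K$, we can write
\[
a\mu=a_0\kappa+\alpha'+\alpha'',\qquad b\mu=b_0\kappa+\beta'+\beta'',
\]
where each component of $\alpha'$ and $\beta'$ has norm at most $2\delta s$,
while $\alpha''$ and $\beta''$ live outside $U$.

The set $L=K\cup\{z\notin K\mid\abs{F_\kappa(z)}\ge t\}$ is compact, and the
test function $F_\kappa/t$ shows that $\gamma(L)\ge s/t$. Every member of
$\calW$ vanishes on $K$. So Theorem~\ref{T2.1}(a) gives a member of $\calW$, of
mass at least $s/(2ct)$, supported by a compact subset of $L\setminus K$.
Averaging its small translates, we get $\rho\in\calW$ of the same mass which is
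absolutely continuous with respect to area and is carried by
\[
G_t=\{z\notin K\mid\abs{F_\kappa(z)}>t/2\}.
\]

By \eqref{2.1}, the set where some component of $F_{\alpha'}$ or $F_{\beta'}$
exceeds $\eps t$ in modulus has $\rho$-measure at most
$4r\delta s/(\eps t)=s/(4ct)$. The set where $\abs{F_\tau}>\eps t^2$ has
$\rho$-measure at most $\norm\tau/(\eps t^2)$, which is less than $s/(4ct)$
for large $t$. Since $G_t$ is within distance $2s/t$ of $K$, we also have
$\abs{F_{\alpha''}},\abs{F_{\beta''}}\le\eps t$ on $G_t$ for large $t$.

Thus \eqref{2.2} holds at some $z\in G_t$ outside both exceptional sets.
Dividing by $F_\kappa(z)^2$, we find
\[
(a_0+e)\cdot(b_0+e')=e'',
\]
where $e''$ and all components of $e$ and $e'$ have modulus at most $4\eps$.
As $\eps$ was arbitrary, $a_0\cdot b_0=0$, a contradiction.
\end{proof}

For $a,b\in L^2(\mu;\bbC^k)$ we abbreviate
\[
[b,a]=F_{\ip ba\mu}.
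\]
Off the support of $\mu$, this is $(b,(M-z)^{-1}a)$. The next lemma says that
the kernel of a finite rank commutator vanishes on the singular part of the
diagonal. For the line, compare the singular integral proof of the
Aronszajn--Donoghue theorem by Liaw and Treil \cite{LT1}.

\begin{lemma}\label{L2.3}
Let $Z\colon L^2(\mu;\bbC^k)\to L^2(\mu;\bbC^l)$ be bounded, and suppose
$MZ-ZM=\sum_{i=1}^r(v_i,\dott)u_i$. Then for all $a\in L^2(\mu;\bbC^k)$ and
$b\in L^2(\mu;\bbC^l)$,
\begin{equation}\label{2.3}
[Z^*b,a]-[b,Za]=\sum_i[b,u_i][v_i,a]\quad\text{area-a.e.}
\end{equation}
Moreover, the $l\times k$ matrix $\sum_iu_i(z)v_i(z)^*$ vanishes $\mu$-a.e.\ on
every null set.
\end{lemma}

\begin{proof}
Fix $z$. Let $Q$ be multiplication by the indicator of
$\{w\mid\abs{w-z}\le\eps\}$, and let $R$ be multiplication by $(w-z)^{-1}$ off
this disk and by $0$ on it. Then
\[
R(MZ-ZM)R=(1-Q)ZR-RZ(1-Q),
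\]
so that
\begin{multline*}
\sum_i(b,Ru_i)(v_i,Ra)\\
=(Z^*b,Ra)-(b,RZa)-(Qb,ZRa)+(R^*b,ZQa).
\end{multline*}
For area-a.e.\ $z$, the measure $(\abs a^2+\abs b^2)\mu$ gives mass $O(\eps^2)$
to the disk of radius $\eps$ about $z$. For such $z$, the norms of $Qa$ and
$Qb$ are $O(\eps)$, and those of $Ra$ and $R^*b$ are
$O(\abs{\log\eps}^{1/2})$. So the last two terms tend to zero with $\eps$,
which proves \eqref{2.3}. Now take $a$ and $b$ constant and apply
Lemma~\ref{L2.2}.
\end{proof}

The lemma also applies to operators between reducing subspaces of these
spaces, since such operators can be extended by zero. On regular measures the
situation is the opposite.

\begin{lemma}\label{L2.4}
Let $\psi\in L^2(\mu;\bbC^k)$ and let $\nu$ be regular. There is a function
$h$, positive $\nu$-a.e., such that $Ta=h\,[\psi,a]$ defines a bounded operator
from $L^2(\mu;\bbC^k)$ to $L^2(\nu)$. It satisfies
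\begin{equation}\label{2.4}
TM-MT=(\psi,\dott)h .
\end{equation}
The same holds for any smaller positive $h$.
\end{lemma}

\begin{proof}
By Theorem~\ref{T2.1}(b), $[\psi,a]$ exists $\nu$-a.e. The map
$a\mapsto[\psi,a]$ is the pointwise limit of its continuous truncations. By the
Banach--Steinhaus theorem for $F$-spaces, it is continuous for convergence in
$\nu$-measure. The Nikishin--Maurey theorem (\cite{Mau}, \cite[III.H]{Woj})
states that a linear map on a Hilbert space which is continuous in this sense
becomes bounded into $L^2(\nu)$ after multiplication by a suitable a.e.\
positive function. This gives $h$. Finally,
$[\psi,Ma](z)=z[\psi,a](z)+(\psi,a)$ wherever the limit exists, except at
atoms of $\mu$, and these form a null set.
\end{proof}

The last lemma is Bram's device for producing cyclic vectors \cite{Bram}.

\begin{lemma}\label{L2.5}
For any $\nu$ there are polynomials $p_j$ with $p_j(z)\to\bar z$ $\nu$-a.e.
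There is also a function $w$, with $0<w\le1$ $\nu$-a.e., such that the closure
of $w\calR$ reduces $M$ whenever $\calR\subset L^2(\nu;\bbC^k)$ is an
$M$-invariant linear manifold.
\end{lemma}

\begin{proof}
Take a fine square grid whose lines have $\nu$-measure zero, and shrink its
squares slightly. Runge's theorem gives a polynomial $p_j$ with
$\abs{p_j-\bar z}<1/j$ outside a set of measure $2^{-j}$. Hence
$p_j\to\bar z$ a.e. Put $w=(1+\sup_j\abs{p_j-\bar z})^{-1}$. For $f\in\calR$,
the vectors $p_jwf\in w\calR$ converge to $\bar zwf$ by dominated convergence.
\end{proof}

\section{Proof of Theorem~2}\label{s3}

Part (a) is the case $r=2$ of the following.

\begin{theorem}\label{T3.1}
Let $C$ and $P$ be bounded operators such that $K=CP-PC$ has finite rank $r$.
Suppose that $\Ran K$ is cyclic for $C$ and $\Ran K^*$ is cyclic for $C^*$.
Then $m(C,\nu)+m^*(C,\nu)\le r$ for every singular $\nu\neq0$.
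\end{theorem}

\begin{proof}
Write $K=\sum_{i=1}^r(v_i,\dott)u_i$. Let
$X\colon L^2(\nu;\bbC^k)\to\calH$ and $Y\colon\calH\to L^2(\nu;\bbC^l)$ be as
in the definitions of $m$ and $m^*$; either of $k,l$ may be zero. Let $U(z)$ be
the $l\times r$ matrix with columns $(Yu_i)(z)$, and $V(z)$ the $k\times r$
matrix with columns $(X^*v_i)(z)$.

The functions $z^nYu_i=YC^nu_i$ span a dense subspace of $L^2(\nu;\bbC^l)$, so
$\rank U(z)=l$ a.e. Since $X^*$ has dense range and $X^*C^*=M^*X^*$, we have
$\rank V(z)=k$ a.e.\ for the same reason. The operator $Z=YPX$ satisfies
\[
MZ-ZM=YKX=\sum_i(X^*v_i,\dott)\,Yu_i .
\]
By Lemma~\ref{L2.3}, $U(z)V(z)^*=0$ a.e. Thus the kernel of $U(z)$, of
dimension $r-l$, contains a subspace of dimension $k$.
\end{proof}

For $C$ as in \eqref{1.1}, let $P$ be the projection onto $\calK_1$. Then
\[
K=\lambda\bigl((\psi_1,\dott)\varphi_2-(\psi_2,\dott)\varphi_1\bigr).
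\]
The span of $\varphi_1$ and $\varphi_2$ is cyclic for $B$ and contains
$\Ran(C-B)$, so it is cyclic for $C$. Likewise, the span of $\psi_1$ and
$\psi_2$ is cyclic for $C^*$. This proves \eqref{1.2}. If $C$ is similar to a
normal operator, then $m=m^*$, so both are at most one.

We turn to (b). By Theorem~\ref{T2.1}(a), there is a regular $\nu\ne0$ whose
support lies in $E$. By Lemma~\ref{L2.5} and Egorov's theorem, we may restrict
$\nu$ so that $\bar z$ is a uniform limit of polynomials on its support. Then
every a.e.\ nonvanishing function in $L^2(\nu)$ is cyclic for both $M$ and
$M^*$.

Lemma~\ref{L2.4} gives a bounded $T$ on $L^2(\nu)$ with $TM-MT=(1,\dott)h$ and
$h>0$. For small complex $\eps$, the operator $S=1+\eps T$ is invertible, and
\[
S^{-1}MS=M-\eps(1,\dott)g,\qquad g=S^{-1}h=\sum_{n\ge0}(-\eps)^nT^nh .
\]
For a.e.\ $z$, the series for $g(z)$ converges in a fixed disk to an analytic
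function of $\eps$ which is nonzero at $\eps=0$. By Fubini's theorem we can
choose $\eps\ne0$ so that $g\ne0$ a.e. Take $A_1=A_2=M$,
$\varphi=g\oplus g$, $\psi=1\oplus1$, and $\lambda=-\eps/2$. Splitting $\calH$
into the vectors $a\oplus a$ and $a\oplus(-a)$, we see that $C$ is unitarily
equivalent to $S^{-1}MS\oplus M$. \qed

\section{Proof of Theorem~3}\label{s4}

It costs nothing to allow any finite multiplicity. Let $B$ be multiplication by
$z$ on
\begin{equation}\label{4.1}
\calH=\{a\in L^2(\mu;\bbC^d)\mid a(z)\in\calH_z\text{ a.e.}\},\qquad
n(z)=\dim\calH_z\ge1,
\end{equation}
where $\calH_z$ is a measurable family of subspaces. For $\nu\ll\mu$, the
number $m(B,\nu)$ is the $\nu$-essential infimum of $n$. When $n\equiv1$, part
(b) below extends the Aronszajn--Donoghue theorem to the plane.

\begin{theorem}\label{T4.1}
Let $C=B+\lambda(\psi,\dott)\varphi$, where $\lambda\ne0$ and
$\varphi(z),\psi(z)\ne0$ $\mu$-a.e. Let $\nu\ne0$.
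\begin{enumerate}
\item[(a)] If $\nu\not\ll\mu$, then $m(C,\nu)\le1$ and $m^*(C,\nu)\le1$.
\item[(b)] If $\nu\ll\mu$ is singular, then
$m(C,\nu)=m^*(C,\nu)=m(B,\nu)-1$.
\item[(c)] If $\nu\ll\mu$ is regular, then $m(C,\nu)=m^*(C,\nu)=m(B,\nu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The adjoint $C^*$ has the same form as $C$, and complex conjugation preserves
$\gamma$. So it suffices to treat $m^*$. If $\nu\ll\mu$, we may assume that
$\nu=\mu\restriction\Omega$ for a Borel set $\Omega$.

{\it Upper bounds.} Let $Y\colon\calH\to L^2(\nu;\bbC^l)$ have dense range,
with $YC=MY$, and put $y=Y\varphi$. Then
\begin{equation}\label{4.2}
MY-YB=\lambda(\psi,\dott)y .
\end{equation}
Let $\Pi(z)$ be the orthogonal projection of $\bbC^l$ onto $y(z)^\perp$. The
operator $\Pi Y$ intertwines $B$ and $M$, annihilates $\varphi$, and has dense
range in $\Ran\Pi$. By the Fuglede--Putnam theorem, it annihilates the reducing
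subspace $\calL$ for $B$ generated by $\varphi$, and
$M\restriction\Ran\Pi$ is unitarily equivalent to a direct summand of
$B\restriction\calL^\perp$. The latter has multiplicity $n(z)-1$.

Hence $\Pi=0$ a.e.\ for the part of $\nu$ orthogonal to $\mu$, and
$\rank\Pi(z)\le n(z)-1$ a.e.\ for the rest. Since $\rank\Pi(z)\ge l-1$, we
obtain (a) and the upper bound in (c). In case (b), Lemma~\ref{L2.3} and
\eqref{4.2} give $y(z)\psi(z)^*=0$ a.e.\ on $\Omega$. So $y=0$,
$\rank\Pi=l$, and $l\le n(z)-1$.

{\it Lower bounds.} Let $l=m(B,\nu)$. On $\Omega$, choose measurable
orthonormal vectors $e_1(z),\dots,e_l(z)\in\calH_z$ with
$e_1=\varphi/\abs\varphi$. Define $Y_j\colon\calH\to L^2(\nu)$ by
\begin{equation}\label{4.3}
Y_ja=\ip{e_j}{a},\qquad 2\le j\le l .
\end{equation}
These maps annihilate $\varphi$, so $Y_jC=MY_j$. Together they map $\calH$ onto
$L^2(\nu;\bbC^{l-1})$, which proves (b).

Now let $\nu$ be regular. The perturbation determinant
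\begin{equation}\label{4.4}
\Delta=1+\lambda[\psi,\varphi]
\end{equation}
is defined $\nu$-a.e. Take $h$ from Lemma~\ref{L2.4}, so small that
$h\abs\Delta\le\abs\varphi$, and put
\begin{equation}\label{4.5}
Y_1a=h\bigl(\lambda[\psi,a]-\Delta\abs\varphi^{-2}\ip\varphi a\bigr).
\end{equation}
(The first term is the transform used in the functional models of Baranov
\cite{Bar} and Putinar--Yakubovich \cite{PY}.) Then $Y_1$ is bounded,
$Y_1\varphi=-h$, and by \eqref{2.4},
\[
Y_1Ca=MY_1a+\lambda(\psi,a)h+\lambda(\psi,a)Y_1\varphi=MY_1a .
\]
Let $Y=w(Y_1,\dots,Y_l)$, with $w$ from Lemma~\ref{L2.5}. Then $YC=MY$, and the
closure of $\Ran Y$ reduces $M$. It contains $Y\varphi=(-wh,0,\dots,0)$ and the
vectors $Y(\chi_\Omega e_j)$, $j\ge2$. Their values span $\bbC^l$ at a.e.\
point, so $Y$ has dense range. This proves (c).
\end{proof}

In the setting of Theorem~3, take $\mu=\mu_1+\mu_2$ and $d=2$, and let
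$\calH_z$ be spanned by those coordinate vectors whose index $j$ satisfies
$(d\mu_j/d\mu)(z)>0$. By $*$-cyclicity, the corresponding coordinates of
$\varphi(z)$ and $\psi(z)$ are nonzero a.e. Put
\[
\Sigma=\{z\mid n(z)=2\},
\]
so that $\mu\restriction\Sigma$ is equivalent to $\mu_1\wedge\mu_2$.
Restricting $\nu$ to a subset cannot decrease $m$ or $m^*$. So if either is at
least two, (a) shows that $\nu\ll\mu$, (b) that $\nu$ has no singular part, and
(c) that $\nu$ is carried by $\Sigma$. The converse is (c). \qed

\section{Proof of Theorem~4}\label{s5}

We keep the representation just described, and define $\Delta$ by
\eqref{4.4}. The main step is an operator version of the theorem of Taussky and
Zassenhaus \cite{TZ} that the matrices intertwining a cyclic matrix with its
transpose are symmetric.

\begin{lemma}\label{L5.1}
Suppose either that $\mu$ is singular, or that \textup{(i)} holds and
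$\Delta\ne0$ area-a.e. Then the commutant of $C$ is abelian.
\end{lemma}

\begin{proof}
Let $T$ commute with $C$. Then
\begin{equation}\label{5.1}
BT-TB=\lambda\bigl((\psi,\dott)T\varphi-(T^*\psi,\dott)\varphi\bigr).
\end{equation}
We claim that
\begin{equation}\label{5.2}
(T\varphi)(z)\,\psi(z)^*=\varphi(z)\,(T^*\psi)(z)^*\quad\mu\text{-a.e.}
\end{equation}
On null sets this is Lemma~\ref{L2.3}, which settles the first case. In the
second case it gives \eqref{5.2} on $\Sigma$. Next, \eqref{2.3} with
$a=\varphi$ and $b=\psi$ reads
\[
\Delta\bigl([T^*\psi,\varphi]-[\psi,T\varphi]\bigr)=0\quad\text{area-a.e.}
\]
Hence $\ip{T^*\psi}\varphi=\ip\psi{T\varphi}$ $\mu$-a.e. Off $\Sigma$ the fibers
are one-dimensional, and there this is the same as \eqref{5.2}. The claim
follows, and with it the existence of a scalar function $f$ such that
\begin{equation}\label{5.3}
T\varphi=f\varphi,\qquad T^*\psi=\bar f\psi .
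\end{equation}

Write $S^ta=\overline{S^*\bar a}$ for the transpose of an operator $S$ on
$\calH$, so that $B^t=B$. Let $W$ be multiplication by the diagonal matrix with
entries $\bar\psi_j/\varphi_j$. It is densely defined and injective, and
$W\varphi=\bar\psi$. The operators $D_0=(1+\abs W)^{-1}$ and $D_1=WD_0$ are
bounded, equal their transposes, and commute with $B$. Put
\[
\xi=D_1\varphi=D_0\bar\psi,\qquad S=D_1TD_0 .
\]
By \eqref{5.1} and \eqref{5.3}, $BS-SB$ has the integral kernel
\[
\lambda\,(f(z)-f(\zeta))\,\xi(z)\xi(\zeta)^t ,
\]
which changes sign under transposition. Therefore $BS^t-S^tB=BS-SB$, and
$Z=S-S^t$ commutes with $B$. By Fuglede's theorem, $Z$ is multiplication by a
matrix function $Z(z)$, and $Z(z)$ is antisymmetric.

The vector $\theta=(1+\abs W)\varphi$ lies in $\calH$ and vanishes almost
nowhere. Since $D_0\theta=\varphi$ and $D_1\theta=\bar\psi$, \eqref{5.3} gives
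\[
Z\theta=D_1T\varphi-D_0T^t\bar\psi=f\xi-f\xi=0 .
\]
An antisymmetric matrix of size at most two is either zero or invertible. Thus
$Z=0$, that is, $D_1TD_0=D_0T^tD_1$.

The domain of $W$ is $\Ran D_0$. For $a$ in it, the last identity says that
$D_1Ta=D_0T^tWa$. So $Ta$ is in the domain of $W$ too, and $WTa=T^tWa$. If
$T_1$ and $T_2$ commute with $C$, we apply this to $T_1$, $T_2$, and $T_2T_1$:
\[
WT_1T_2a=T_1^tT_2^tWa=(T_2T_1)^tWa=WT_2T_1a .
\]
Hence $T_1T_2=T_2T_1$.
\end{proof}

\begin{lemma}\label{L5.2}
Suppose that \textup{(i)} fails, so that $\nu=\mu\restriction\Omega$ is regular
and nonzero for some $\Omega\subset\Sigma$. Then $C$ is not cyclic. If its
commutant is abelian, then $\ip\psi\varphi=0$ and $\Delta=0$ $\nu$-a.e.
\end{lemma}

\begin{proof}
Let $Y=w(Y_1,Y_2)$ be the operator with dense range built from \eqref{4.3} and
\eqref{4.5}. It would carry a cyclic vector for $C$ to a cyclic vector for $M$
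on $L^2(\nu;\bbC^2)$, and there is none.

For $z\in\Omega$, choose measurably a unit vector $u(z)\perp\psi(z)$. The map
$Xf=fu$ from $L^2(\nu)$ to $\calH$ is injective, and $CX=XM$. So
$T_j=XwY_j$ commutes with $C$. Since $[\psi,fu]=0$, the operator $wY_jX$ is
multiplication by $g_j$, where
\[
g_1=-wh\Delta\abs\varphi^{-2}\ip\varphi u,\qquad g_2=w\ip{e_2}u .
\]
Now $T_1T_2-T_2T_1=X(g_1wY_2-g_2wY_1)$. As $X$ is injective and $Y$ has dense
range, this vanishes only if $g_1=g_2=0$. The equation $g_2=0$ means that $u$
is parallel to $\varphi$, that is, $\ip\psi\varphi=0$. Then $g_1=0$ means that
$\Delta=0$.
\end{proof}

The sets $\{[\psi,\varphi]=-1/\lambda\}$ are disjoint. So for all but countably
many $\lambda$, we have $\Delta\ne0$ a.e.\ with respect to both area and the
regular part of $\mu$. The two lemmas now give part (a).

In both cases of part (b), $\sigma(B)$ has zero area and connected complement.
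As $\Delta$ is analytic on the complement and $\Delta(\infty)=1$, it is nonzero
area-a.e. Thus (i) implies (ii). By Lemma~\ref{L5.2}, (iii) implies (i), and
(ii) implies (i) when $\psi=\varphi$.

Put $\tau=\ip\psi\varphi\mu$, so that $\Delta=1+\lambda F_\tau$. In the
selfadjoint case, $\Delta$ is of bounded type in the upper half-plane, so for
Lebesgue-a.e.\ $x$,
\begin{equation}\label{5.4}
0\ne\Delta(x+i0)=\Delta(x)+i\pi\lambda\frac{d\tau}{dx}(x).
\end{equation}
Hence $\Delta$ and $\ip\psi\varphi$ cannot both vanish a.e.\ for a nonzero
absolutely continuous part of $\mu$. So (ii) implies (i) in this case too.

It remains to show that (i) implies (iii). Let
\[
\Sigma_0=\{z\in\Sigma\mid\ip{\psi(z)}{\varphi(z)}=0\},\qquad
\eta=\abs\psi^2\mu\restriction\Sigma_0 .
\]
Then $\mu$ is equivalent to $\abs\tau+\eta$. Fix a real $t\ne0$, to be
specified below. Let $u(z)$ be $0$ off $\Sigma$, a unit vector orthogonal to
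$\psi(z)$ on $\Sigma\setminus\Sigma_0$, and $-(t/\lambda)\psi(z)$ on
$\Sigma_0$. We show that $v=\varphi+u$ is cyclic. Note that $v(z)$ and
$\varphi(z)$ are linearly independent on $\Sigma$, and that
$\ip\psi v\mu=\tau-(t/\lambda)\eta$.

Let $g$ be orthogonal to all $C^nv$. By the rank one resolvent formula,
\begin{equation}\label{5.5}
\Delta\,[g,v]=\lambda[g,\varphi][\psi,v]
\end{equation}
near infinity. By analytic continuation this holds off $\sigma(B)$, hence
area-a.e. It can be rewritten as
\[
\lambda\bigl([g,\varphi][\psi,v]-[g,v][\psi,\varphi]\bigr)=[g,v].
\]
By (i) and Lemma~\ref{L2.2}, at $\mu$-a.e.\ point of $\Sigma$,
\[
0=\ip gv\ip\psi\varphi-\ip g\varphi\ip\psi v
=\overline{\det(g,\psi)}\,\det(v,\varphi).
\]
So $g(z)$ is parallel to $\psi(z)$ on $\Sigma$, and trivially also off
$\Sigma$. Write $g=\bar k\psi$, where $k$ is a scalar function in
$L^2(\abs\psi^2\mu)$. Then \eqref{5.5} becomes
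\begin{equation}\label{5.6}
(1+tF_\eta)F_{k\tau}=(t/\lambda)\,\Delta\,F_{k\eta}.
\end{equation}
If $\eta=0$, as happens when $\psi=\varphi$, we get $k\tau=0$ and so $g=0$.

Suppose finally that $B$ is selfadjoint and $\eta\neq0$. By (i), $\eta$ is a
singular measure on $\bbR$. Let $\eta_t$ be the spectral measure of the cyclic
vector $1$ for $M+t(1,\dott)1$ on $L^2(\eta)$. We use three standard facts
\cite{SimR}: the $\eta_t$ are singular, they are mutually singular, and
$\int\eta_t(S)\,dt$ is the Lebesgue measure of $S$. By these and \eqref{5.4},
we can choose $t\ne0$ so that $\eta_t\perp\abs\tau$ and $\Delta(x+i0)$ exists
and is nonzero $\eta_t$-a.e. This choice does not involve $g$.

In the spectral representation of the perturbed operator,
\[
\frac{F_{k\eta}(z)}{1+tF_\eta(z)}
=\bigl(\bar k,(M+t(1,\dott)1-z)^{-1}1\bigr)=F_{k_t\eta_t}(z),
\]
where $k_t\in L^2(\eta_t)$ has the same norm as $k\in L^2(\eta)$. So
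\eqref{5.6} says that $F_{k\tau}=(t/\lambda)\Delta F_{k_t\eta_t}$.
Poltoratski's theorem \cite{Pol,JL} states that, for a complex measure $\alpha$
and a singular measure $\sigma$ on $\bbR$, the ratio
$F_\alpha(x+iy)/F_\sigma(x+iy)$ tends to $(d\alpha/d\sigma)(x)$ as
$y\downarrow0$, for $\sigma$-a.e.\ $x$. Dividing by $F_{\eta_t}$, we obtain
$\Delta(x+i0)k_t(x)=0$ $\eta_t$-a.e. Thus $k_t=0$ and $k\eta=0$. Then
$k\tau=0$ by \eqref{5.6}, and $g=0$. \qed

\smallskip
To see that some restriction in Theorem~4 is needed, let $A_1$ and $A_2$ be
multiplication by $z$ on the upper and lower halves of the unit circle, with
normalized arc length. Take $\varphi=1$, $\psi=\bar z$, and $\lambda=-1$. Here
$\mu_1\wedge\mu_2=0$, but $Cz^n=z^{n+1}$ for $n\ne-1$ and $Cz^{-1}=0$. So $C$
commutes with the projection onto $H^2$ and with $(1,\dott)\bar z$, and these
two do not commute. Moreover, $C\cong S\oplus S^*$, with $S$ the unilateral
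shift on $\ell^2$. This is not cyclic, because $\bar b\oplus(-\bar a)$ is
orthogonal to the orbit of $a\oplus b$.

\section{Application to Jacobi Matrices}\label{s6}

Let $a_n,b_n,c_n$ be bounded two-sided complex sequences with $a_nc_n\ne0$, and
define $J$ on $\ell^2(\bbZ)$ by
\begin{equation}\label{6.1}
(Ju)_n=c_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}.
\end{equation}

\begin{theorem}\label{T6.1}
For every singular $\nu\ne0$, we have $m(J,\nu)+m^*(J,\nu)\le2$. If $a_n=c_n$
for all $n$, then $m(J,\nu)=m^*(J,\nu)\le1$.
\end{theorem}

\begin{proof}
We split the line as in \cite{Sim}. With
$\varphi=a_{-1}\delta_{-1}+c_{-1}\delta_0$ and $\psi=\delta_{-1}+\delta_0$, the
operator $J-(\psi,\dott)\varphi$ is a direct sum of two half-line tridiagonal
matrices with nonzero off-diagonal entries. For each of them, the basis vector
at the endpoint is cyclic for the matrix and for its adjoint. So Theorem~2(a)
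applies. If $a_n=c_n$, then $J^t=J$, and transposing intertwiners shows that
$m=m^*$.
\end{proof}

Symmetry is needed for the second assertion. Take $b_n=0$, with
$(a_n,c_n)=(2,1)$ for $n\ge0$ and $(a_n,c_n)=(1,2)$ for $n<0$. Then all
solutions of $Ju=0$ are square summable, so $m(J,\delta_0)=2$.

Theorem~\ref{T3.1} treats blocks in the same way. A bounded complex symmetric
block Jacobi matrix on $\ell^2(\bbZ;\bbC^d)$ with invertible off-diagonal
blocks has $m(J,\nu)\le d$ for singular $\nu$.

\section{Schr\"odinger Operators with Complex Potentials}\label{s7}

Let $V\in L^1_{\mathrm{loc}}(\bbR)$ be complex valued, and let $H$ be a
restriction of the maximal operator $-\frac{d^2}{dx^2}+V$ in $L^2(\bbR)$. We
assume only that
\begin{equation}\label{7.1}
\lim_{x\to+\infty}(uv'-u'v)(x)=0\quad\text{for all }u,v\in D(H).
\end{equation}
This holds for the maximal operator if $V$ is bounded, and also if $V$ is real
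and limit point at $+\infty$. We define $m(H,\nu)$ as before, requiring
$\Ran X\subset D(H)$. For real $V$ that are limit point at both ends, the
following is the Kac--Gilbert theorem.

\begin{theorem}\label{T7.1}
$m(H,\nu)\le1$ for every $\nu\ne0$ carried by a set of zero analytic capacity.
\end{theorem}

\begin{proof}
Let $X\colon L^2(\nu;\bbC^k)\to L^2(\bbR)$ be bounded and injective, with
$HX=XM$ and $k\ge2$. Then $X$ is bounded in the graph norm, in which $u(0)$ and
$u'(0)$ are continuous. So there are $\alpha,\beta\in L^2(\nu;\bbC^k)$ with
\[
(Xf)(0)=\int\alpha\cdot f\,d\nu,\qquad(Xf)'(0)=\int\beta\cdot f\,d\nu .
\]
Let $Z=X^t\chi_{(0,\infty)}X$. For $u=Xf$ and $v=Xg$, \eqref{7.1} gives
\begin{align*}
\int g\cdot(MZ-ZM)f\,d\nu&=\int_0^\infty(u\,Hv-v\,Hu)\,dx\\
&=v'(0)u(0)-v(0)u'(0).
\end{align*}
Thus $MZ-ZM=(\bar\alpha,\dott)\beta-(\bar\beta,\dott)\alpha$. By
Lemma~\ref{L2.3}, $\beta(z)\alpha(z)^t=\alpha(z)\beta(z)^t$, so $\alpha(z)$ and
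$\beta(z)$ are linearly dependent a.e. Since $k\ge2$, there is a measurable
unit vector $f(z)$ with $\alpha\cdot f=\beta\cdot f=0$.

The functions $u_n=XM^nf$ satisfy $Hu_n=u_{n+1}$ and $u_n(0)=u_n'(0)=0$, and
their norms grow at most exponentially. On any interval $[-L,L]$ we therefore
have $u_0=G^nu_n$, where $G$ is the Volterra operator solving the inhomogeneous
equation with zero data at $0$. Since $\norm{G^n}^{1/n}\to0$, it follows that
$Xf=u_0=0$. This contradicts the injectivity of $X$.
\end{proof}

\end{document}
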